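\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calJ}{\mathcal J}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
{\LARGE\bf Horn's problem for discrete spectra\\[2mm] in Hilbert and Krein spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine all changes of the discrete spectrum which a compact selfadjoint perturbation with prescribed eigenvalues can produce in a bounded selfadjoint operator with arbitrary essential spectrum. The answer is a system of Horn inequalities for extended enumerations of the eigenvalues. The essential spectrum can absorb each eigenvalue of the perturbation up to the amount of its Lebesgue measure. Kato's inequality on the variation of discrete spectra follows from the simplest members of the system. We also solve the problem for non-negative compact perturbations of non-negative operators in Krein spaces, with no assumption on the critical point zero.
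\end{abstract}

\section{Introduction}
This paper answers the following question. A bounded selfadjoint operator $A$ is perturbed by a compact selfadjoint operator $C$ whose eigenvalues are known. Which discrete spectra can $B=A+C$ have?

The classical partial answer is due to T.~Kato \cite{K}. An {\it extended enumeration} of the discrete eigenvalues of $A$ is a finite or infinite sequence which lists them according to multiplicity and whose remaining terms are boundary points of $\sess(A)$. Kato showed that there are extended enumerations $(\alpha_n)$ and $(\beta_n)$ for $A$ and $B$ with
\begin{equation}\label{kato}
\sum_n|\beta_n-\alpha_n|^p\le\|C\|_p^p,\qquad 1\le p<\infty.
\end{equation}
Behrndt, Leben and Philipp \cite{BLP} proved that $(\beta_n-\alpha_n)\in\ell^p$, away from zero, also when $A$ and $C\in\mathfrak S_p$ are non-negative in a Krein space. They assume that $0$ is not a singular critical point of $C$ and that $\ker C=\ker C^2$. See \cite{BPT} for the current state of the perturbation theory of such operators, and \cite{Ha} for non-selfadjoint versions of \eqref{kato}.

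These estimates are necessary conditions only. For matrices the complete answer is Horn's conjecture, proved by Klyachko \cite{Kl} and Knutson and Tao \cite{KT}. It was extended to compact operators by Friedland \cite{Fr}, Fulton \cite{F2} and Bercovici, Li and Timotin \cite{BLT}. Matrices in an indefinite inner product space were studied by Foth \cite{Fo} and Paradan \cite{P}. To our knowledge no complete answer was known once the essential spectrum contains more than one point, and none in infinite-dimensional Krein spaces.

All operators in the theorems below act in separable infinite-dimensional spaces. A {\it null sequence} is a non-increasing sequence tending to zero. For a compact selfadjoint operator $C$ let $\la^\pm(C)$ be the null sequence of positive eigenvalues of $\pm C$, filled up with zeros. If $C\ge0$ we write $\la(C)=\la^+(C)$. Two bounded selfadjoint operators are {\it isospectral} if they have the same essential spectrum and the same discrete eigenvalues with the same multiplicities. We call $(A,B,\gamma^+,\gamma^-)$ {\it attainable} if there are $A'$ and $B'$, isospectral to $A$ and $B$, such that $B'-A'$ is compact and $\la^\pm(B'-A')=\gamma^\pm$. If $\gamma^-=0$, we omit it.

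For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ put $\mu(I)=(i_r-r,\dots,i_1-1)$. Three such sets $I,J,K$ of the same cardinality $r\in\{0,\dots,n\}$ form a {\it Horn triple} if the Littlewood--Richardson coefficient $c^{\mu(K)}_{\mu(I)\mu(J)}$ is positive. For non-increasing $a,g,b\in\R^n$ the {\it upper} and {\it lower inequalities} are, respectively,
$$
\sum_{k\in K}b_k\le\sum_{i\in I}a_i+\sum_{j\in J}g_j
\qquad\text{and}\qquad
\sum_{k\notin K}b_k\ge\sum_{i\notin I}a_i+\sum_{j\notin J}g_j,
$$
taken over all Horn triples. For a finite family $F$ of compact intervals (points are allowed) let $a(F)$ and $b(F)$ be the non-increasing lists of the left and right endpoints.

Let $E\subset\R$ be compact, with Lebesgue measure $|E|$. The components of $\R\setminus E$ are called {\it gaps}. An at most countable family of compact intervals is {\it admissible} for a null sequence $\gamma$ if the following holds.
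\begin{enumerate}
\item[(U)] Every finite subfamily $F$, with $n$ members, satisfies the upper inequalities for $a(F)$, $(\gamma_j)_{j\le n}$, $b(F)$.
\item[(L)] For every $e>|E|$ some finite subfamily $F$, with $n$ members and $\gamma_{n+1}\le e$, satisfies the lower inequalities for $a(F)$, $((\gamma_j-e)_+)_{j\le n}$, $b(F)$.
\end{enumerate}

\begin{theorem}\label{t:H}
Let $A$ and $B$ be bounded selfadjoint operators with the same essential spectrum $E$, let $m=\min E$, and let $\gamma^\pm$ be null sequences. Then $(A,B,\gamma^+,\gamma^-)$ is attainable if and only if there are extended enumerations $(\alpha_n)$ and $(\beta_n)$ of the discrete eigenvalues of $A$ and $B$, and numbers $\delta_n$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] For each $n$ the points $\alpha_n,\delta_n,\beta_n$ lie in the closure of one gap, and $\delta_n$ lies between $m$ and $\alpha_n$ as well as between $m$ and $\beta_n$.
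\item[{\rm(ii)}] The families $(\Delta_n^+)$ and $(\Delta_n^-)$ are admissible for $\gamma^+$ and $\gamma^-$, respectively, where
$$
(\Delta_n^+,\Delta_n^-)=
\begin{cases}
([\delta_n,\beta_n],[\delta_n,\alpha_n])&\text{if }\alpha_n,\beta_n\ge m,\\
([\alpha_n,\delta_n],[\beta_n,\delta_n])&\text{otherwise.}
\end{cases}
$$
\end{enumerate}
In particular, $(A,B,\gamma)$ is attainable if and only if there are extended enumerations with $\alpha_n\le\beta_n$ in the closure of one gap such that the family $([\alpha_n,\beta_n])$ is admissible for $\gamma$.
\end{theorem}

One may think of an eigenvalue which travels from $\alpha_n$ to $\delta_n$ and then to $\beta_n$. The upward leg $\Delta_n^+$ is charged to the positive eigenvalues of the perturbation, and the downward leg $\Delta_n^-$ to the negative ones. The last sentence of the theorem follows because (U) with $\gamma^-=0$ forces each $\Delta_n^-$ to be a point.

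The Horn triple with $r=n$ shows that any $n$ of the lengths $|\Delta_k^\pm|$ add up to at most $\gamma_1^\pm+\dots+\gamma_n^\pm$. Since $|\beta_k-\alpha_k|\le\max|\Delta_k^\pm|$, this gives \eqref{kato}. The triple with $r=0$ gives the reverse estimate
$$
\sum_k|\Delta_k^\pm|\ge\sum_j(\gamma_j^\pm-|E|)_+.
$$
As an illustration, for a non-negative perturbation of rank one and norm $g$ the criterion says that the intervals $[\alpha_n,\beta_n]$ do not overlap and have total length between $g-|E|$ and $g$.

Now let $A$ be a bounded non-negative operator in a Krein space with fundamental symmetry $\calJ$, so that $H=\calJ A\ge0$. Away from zero, $A$ has the same essential spectrum, discrete eigenvalues and multiplicities as the Hilbert space selfadjoint operator
$$
\widehat A=H^{1/2}\calJ H^{1/2}.
$$
Let $A_+\ge0$ and $A_-\ge0$ be the positive and negative parts of $\widehat A\oplus0$, where $0$ acts in an infinite-dimensional space. They simply record the two halves of the spectrum of $A$. Two non-negative operators are {\it isospectral away from zero} if the associated operators $\widehat A\oplus0$ are isospectral.

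\begin{theorem}\label{t:K}
Let $A,B,C$ be bounded non-negative operators in Krein spaces, with $C$ compact and $\sess(A)\setminus\{0\}=\sess(B)\setminus\{0\}$. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] In some Krein space there are non-negative operators $A',B',C'$, isospectral away from zero to $A,B,C$, such that $C'$ is compact and $B'=A'+C'$.
\item[{\rm(b)}] There are compact operators $X,Z\ge0$ in a Hilbert space such that $X-Z$ has the same non-zero eigenvalues as $C$, counting multiplicities, and both $(A_+,B_+,\la(X))$ and $(A_-,B_-,\la(Z))$ are attainable.
\end{enumerate}
\end{theorem}

The condition on $X-Z$ means that $(\widehat C\oplus0,X\oplus0,\la(Z))$ is attainable. Thus (b) asks for two null sequences which satisfy three systems of the form (U), (L). The two halves of the spectrum move as they would under two Hilbert space perturbations, and these are coupled only through their difference. In particular, the eigenvalues of $C$ alone do not limit the size of the variation. Its singular values $s_j(C)$, taken with respect to $\calJ$, do.

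\begin{corollary}\label{c}
Let $A$ and $C$ be bounded non-negative operators in a Krein space, $C$ compact, $B=A+C$ and $\rho>0$. Let $\gamma$ be the null sequence formed by all the numbers $s_j(C)$ and $\rho^{-1}\|A\|s_j(C)$. Then, for either sign, $(\max(A_\pm,\rho),\max(B_\pm,\rho),\gamma')$ is attainable for some $\gamma'\le\gamma$.
\end{corollary}

By \eqref{kato}, the eigenvalues in $(\rho,\infty)$ therefore have extended enumerations, with $\rho$ admitted as an additional value, such that
$$
\sum_n|\beta_n-\alpha_n|^p\le(1+\rho^{-p}\|A\|^p)\|C\|_p^p.
$$
This is the estimate of \cite{BLP} without the assumptions on $C$ at zero. Note that our theorems prescribe spectra. They do not prescribe spectral measures on $E$ or, in Krein spaces, the structure of the operators at zero.

The proofs in \cite{K,BLP} follow the eigenvalues of $A+tC$. We instead cut the real line into pieces. An eigenvalue of large multiplicity disconnects the skew Young diagram of a matrix problem, and the problem then splits into independent problems on the pieces. Pieces lying in gaps contribute Horn inequalities, while the remaining pieces contribute only their total length. Section~2 contains the matrix results. Theorem~\ref{t:H} is proved in Section~3, and the Krein space results in Section~4.

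\section{Preliminaries on Horn's inequalities}
We use three known results. Inequalities between lists or sequences are understood termwise.

\begin{enumerate}
\item[(H1)] (\cite{Kl,KT}; see \cite{F1}.) Hermitian matrices $A,C,A+C$ with eigenvalue lists $a,g,b\in\R^n$ exist if and only if the upper and the lower inequalities hold. For integer lists this happens if and only if the irreducible $GL_n$-module $V_b$ occurs in $V_a\otimes V_g$. For partitions this means $c^b_{ag}>0$.
\item[(H2)] (The interpolation result of \cite{BLT}.) Let $h\le g$ be non-increasing. If the upper inequalities hold for $a,g,b$ and the lower ones for $a,h,b$, then both hold for $a,g',b$ with some non-increasing $g'$ satisfying $h\le g'\le g$.
\item[(H3)] (King and Koike; see \cite{Ko} and \cite[Section 2.1]{HTW}.) Let $\alpha^\pm,\beta^\pm,\gamma^\pm$ be partitions with at most $p$ parts. Let $V_\alpha$ be the $GL_{4p}$-module whose highest weight has the entries $\alpha^+$, $-\alpha^-$ and zeros, and define $V_\beta,V_\gamma$ likewise. The multiplicity of $V_\beta$ in $V_\alpha\otimes V_\gamma$ is
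$$
\sum c^{\beta^+}_{\delta^+x^+}\,c^{\alpha^-}_{\delta^-x^-}\,c^{\gamma^+}_{x^+x^-}\,
c^{\alpha^+}_{\delta^+z^+}\,c^{\beta^-}_{\delta^-z^-}\,c^{\gamma^-}_{z^+z^-},
$$
where the sum runs over all partitions $\delta^\pm,x^\pm,z^\pm$.
\end{enumerate}

In this section families of intervals are finite, and unions of families count repetitions. The letters $X,X_i$ denote non-negative finite rank operators in $\ell^2$. For a family $F$ let $\calP(F)$ be the set of all sequences $\la(B-A)$, where $A\le B$ are Hermitian matrices with eigenvalue lists $a(F)$ and $b(F)$. For the empty family put $\calP(F)=\{0\}$. The set $\calP(F)$ depends only on the two lists, and it does not change if $F$ is reflected in the origin. For sets $\mathcal S_1,\mathcal S_2$ of finitely supported null sequences put
$$
\mathcal S_1\boxplus\mathcal S_2=\{\la(X_1+X_2):\la(X_1)\in\mathcal S_1,\ \la(X_2)\in\mathcal S_2\}.
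$$
This operation is commutative and associative.

\begin{lemma}\label{l:split}
If the members of $F_1$ lie in $[t,\infty)$ and those of $F_2$ in $(-\infty,t]$, then $\calP(F_1\cup F_2)=\calP(F_1)\boxplus\calP(F_2)$.
\end{lemma}
\begin{proof}
Suppose first that $t$ and all endpoints are integers. After a translation they are non-negative. By (H1), a partition $\gamma$ belongs to $\calP(F)$ if and only if the Schur function $s_\gamma$ occurs in the skew Schur function $s_{b(F)/a(F)}$. The skew diagram of $F_1\cup F_2$ consists of the diagrams of $F_1$ and $F_2$, and these have no row or column in common. Its Schur function is therefore the product of theirs \cite[I.5]{M}. Hence $\gamma\in\calP(F_1\cup F_2)$ if and only if $c^\gamma_{\gamma'\gamma''}>0$ for some partitions $\gamma'\in\calP(F_1)$ and $\gamma''\in\calP(F_2)$.

Now fix the sizes of $F_1$ and $F_2$, and regard $t$, the endpoint lists and $\gamma$ as real variables. By (H1), the condition $\gamma\in\calP(F_1\cup F_2)$ defines a rational polyhedral cone, and $\gamma\in\calP(F_1)\boxplus\calP(F_2)$ defines a coordinate projection of such a cone. A rational point of the projection has a rational preimage. Clearing denominators, we see that the two cones have the same rational points. So they coincide.
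\end{proof}

In particular, a one-point interval $\{t\}$ can be added to $F$ without changing $\calP(F)$, provided that $t$ is not an interior point of a member of $F$. The next lemma removes the sign condition on the perturbation.

\begin{lemma}\label{l:hex}
Let $\alpha^\pm,\beta^\pm,\gamma^\pm$ be null sequences with at most $p$ non-zero terms. Selfadjoint finite rank operators $A,B$ with $\la^\pm(A)=\alpha^\pm$, $\la^\pm(B)=\beta^\pm$ and $\la^\pm(B-A)=\gamma^\pm$ exist if and only if there are null sequences $\delta^\pm\le\min(\alpha^\pm,\beta^\pm)$ such that $\gamma^\pm\in\calP(F^\pm)$, where
\begin{align*}
F^+&=([\delta_i^+,\beta_i^+])_{i\le p}\cup([-\alpha_i^-,-\delta_i^-])_{i\le p},\\
F^-&=([\delta_i^+,\alpha_i^+])_{i\le p}\cup([-\beta_i^-,-\delta_i^-])_{i\le p}.
\end{align*}
\end{lemma}
\begin{proof}
Such operators exist if and only if they exist in dimension $4p$. For integer data, (H1) and (H3) show that this is equivalent to the positivity of one term of the sum in (H3). By (H1) and Lemma~\ref{l:split} with $t=0$, the first three factors of that term express $\gamma^+\in\calP(F^+)$, and the last three express $\gamma^-\in\calP(F^-)$. Real data are handled by rational cones, as in the previous proof.
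\end{proof}

A family is {\it ordered} if it can be numbered so that both the left and the right endpoints are non-increasing.

\begin{lemma}\label{l:sub}
Let $F$ be ordered and let $\gamma$ be a null sequence. If $\calP(F)$ contains a sequence $\le\gamma$, then $F$ satisfies {\rm(U)}.
\end{lemma}
\begin{proof}
The upper inequalities hold for $F$ itself by (H1). It suffices to show that they survive the deletion of the $q$-th member from an ordered family with $n+1$ members. Let $(I,J,K)$ be a Horn triple for the remaining $n$ members, and let $I',K'$ be the corresponding sets in the original numbering. Then $\mu(I')=\mu(I)+(1^u)$ and $\mu(K')=\mu(K)+(1^v)$, where $u$ and $v$ count the elements $\ge q$ of $I$ and $K$. Since $\mu(I)\le\mu(K)$, we have $u\le v$. Define $J'\subset\{1,\dots,n+1\}$ by $\mu(J')=\mu(J)+(1^{v-u})$.

By (H1), the triples of partitions with positive Littlewood--Richardson coefficient are closed under addition. As $((1^u),(1^{v-u}),(1^v))$ is such a triple, $(I',J',K')$ is a Horn triple. Its upper inequality implies the one for $(I,J,K)$, because $\sum_{J'}\gamma_j\le\sum_J\gamma_j$.
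\end{proof}

For a compact interval $U$ let $\pi_U:\R\to U$ be the nearest point map, and put $F|U=(\pi_U(\Delta))_{\Delta\in F}$. For a finite system $\mathcal U$ of non-overlapping compact intervals let $F|\mathcal U$ be the union of the families $F|U$, $U\in\mathcal U$. It is ordered if $F$ is. Finally, let $\xi_F(x)$ be the number of members of $F$ which contain $x$.

\begin{lemma}\label{l:ex}
Let $F$ and $\mathcal U$ lie in a compact interval $T$, and put $e=|T|-\sum_{U\in\mathcal U}|U|$.
\begin{enumerate}
\item[{\rm(i)}] If $\la(X)\in\calP(F)$, then $X=X_1+X_2$ with $\la(X_1)\in\calP(F|\mathcal U)$ and $\|X_2\|\le e$.
\item[{\rm(ii)}] Suppose that each member of $F$ lies in some $U\in\mathcal U$, that $\la(X_1)\in\calP(F)$, and that $X_2$ has norm at most $e$ and rank at most $k$. Let $G$ consist of the intervals
$$
[t,\,t+\ell\la_j(X_2)/e],\qquad j=1,\dots,k,
$$
where $[t,t+\ell]$ runs through the closures of the components of $T\setminus\bigcup\mathcal U$. Then $\la(X_1+X_2)\in\calP(F\cup G)$ and $|\{\xi_G\ge j\}|=\la_j(X_2)$ for all $j\ge1$.
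\item[{\rm(iii)}] If $\la(X)\in\calP(F)$, then $\la_k(X)\le|\{\xi_F\ge j\}|+j|T|/k$ for all $j,k\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide $T$ into non-overlapping compact intervals $T_i$. The endpoint lists of $\bigcup_iF|T_i$ arise from those of $F$ by adding each interior division point $\#F$ times to both lists. Adding the same direct summand to two matrices does not change the non-zero eigenvalues of their difference. Thus Lemma~\ref{l:split} shows that every $X$ with $\la(X)\in\calP(F)$ can be written as
\begin{equation}\label{dec}
X=\sum_iX^{(i)},\qquad \la(X^{(i)})\in\calP(F|T_i).
\end{equation}
Here $\|X^{(i)}\|\le|T_i|$, since both matrices have their spectra in $T_i$.

For (i) choose a division which contains the members of $\mathcal U$. Let $X_1$ be the sum of the corresponding terms in \eqref{dec}, and apply Lemma~\ref{l:split} again.

In (ii) the part of $G$ in $[t,t+\ell]$ realizes the eigenvalues of $(\ell/e)X_2$. These operators add up to $X_2$, so the first claim follows from Lemma~\ref{l:split}. The second is immediate.

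For (iii) divide $T$ at all endpoints of $F$. Then $X^{(i)}$ is $|T_i|$ times a projection whose rank is the value $\xi_i$ of $\xi_F$ inside $T_i$. The terms with $\xi_i\ge j$ have total norm at most $|\{\xi_F\ge j\}|$. The others have total trace at most $j|T|$.
\end{proof}

\section{Proof of Theorem \ref{t:H}}
Let $S$ be bounded and selfadjoint with $\sess(S)\subset E$. We say that uniformly bounded Hermitian matrices $S_N$ {\it approximate $S$ off $E$} if $\tr f(S_N)\to\tr f(S)$ for all $f\in C_c(\R\setminus E)$. This is a property of the eigenvalue lists only. A bounded sequence of operators $K_N$ is {\it uniformly compact} if $\sup_Ns_k(K_N)\to0$ as $k\to\infty$. Sums and positive parts of such selfadjoint sequences are again uniformly compact.

\begin{lemma}\label{l:sec}
Let $S$ be as above and let $K$ be compact and selfadjoint. There are finite rank orthogonal projections $\Pi_N\to1$ (strongly) and selfadjoint operators $S_N$ in $\ran\Pi_N$ such that $S_N$ and $S_N+\Pi_NK\Pi_N$ approximate $S$ and $S+K$ off $E$. For $x\notin E\cup\sigma(S)$, the numbers of eigenvalues above $x$ of these two matrices differ by an amount bounded in $N$. If $S=S'\oplus0$ and $0\in E$, one can choose $\Pi_N$ block diagonal and $S_N=S_N'\oplus0$.
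\end{lemma}
\begin{proof}
Choose a Borel function $f_N$ on $\sigma(S)$ with finite range and $|f_N(x)-x|\le2/N$, as follows. It takes values in $E$ where $\dist(x,E)\le1/N$, it fixes the finitely many other points of $\sigma(S)$, and it fixes $0$ if $0\in E$. Let $\ran\Pi_N$ be the smallest $f_N(S)$-invariant subspace which contains the first $N$ vectors of an orthonormal basis and the eigenvectors of $f_N(S)$ for eigenvalues outside $E$. It is finite-dimensional. In the block case take the basis vectors from the two summands.

Write $f_N(S)=S_N\oplus D_N$ accordingly. Then $\sigma(D_N)\subset E$, and
$$
S_N\oplus D_N\to S,\qquad (S_N+\Pi_NK\Pi_N)\oplus D_N\to S+K
$$
in norm. The continuity of discrete eigenvalues gives the first claim. For the second, write $K$ as the sum of a selfadjoint operator of finite rank $k$ and one of norm less than $\frac12\dist(x,\sigma(S))$. For large $N$ the two numbers then differ by at most $k$.
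\end{proof}

Fix a free ultrafilter $\omega$ on the positive integers. For a bounded sequence of selfadjoint operators $S_N$ let $S_\omega$ be the induced operator in the Hilbert space ultraproduct. Then $f(S_\omega)=(f(S_N))_\omega$ for continuous $f$. If $(K_N)$ is selfadjoint and uniformly compact, then $K_\omega$ is compact and $\la_j^\pm(K_\omega)=\lim_\omega\la_j^\pm(K_N)$. This is clear for sequences of bounded rank, and follows in general by uniform approximation.

\begin{lemma}\label{l:ultra}
Let $\sess(A)=\sess(B)=E$. Suppose that $A_N$ and $B_N$ approximate $A$ and $B$ off $E$, and that $(B_N-A_N)$ is uniformly compact. Then $(A,B,\gamma^+,\gamma^-)$ is attainable for $\gamma_j^\pm=\lim_\omega\la_j^\pm(B_N-A_N)$.
\end{lemma}
\begin{proof}
For $f\in C_c(\R\setminus E)$ the matrices $f(A_N)$ have bounded rank. Hence $f(A_\omega)$ has finite rank and $\tr f(A_\omega)=\tr f(A)$. So outside $E$ the operators $A_\omega$ and $A$ have the same spectrum with the same multiplicities. The same holds for $B_\omega$ and $B$.

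Restrict $A_\omega$ and $B_\omega$ to a separable reducing subspace which contains these eigenspaces and the range of the compact operator $B_\omega-A_\omega$. Then add to both restrictions the same direct summand $D$, where $\sigma(D)=\sess(D)=E$.
\end{proof}

The following lemma shows how the essential spectrum absorbs a part of the perturbation.

\begin{lemma}\label{l:abs}
Let $(\Delta_n)$ be admissible for $\gamma$. Assume that each $\Delta_n$ lies in the closure of a gap, and that $E$ and all $\Delta_n$ lie in the interior of a compact interval $T$. Let $\veps>0$ and $\gamma_{k+1}\le\veps$, and let $F$ be any sufficiently large finite subfamily. Let $\mathcal U$ consist of the closures of finitely many gaps, intersected with $T$, such that each member of $F$ lies in one of them.

Then there is a family $G$ of the form in Lemma~{\rm\ref{l:ex}(ii)} such that $|\{\xi_G\ge j\}|\le\gamma_j$ for all $j$, and $\calP(F\cup G)$ contains a sequence $\widetilde\gamma$ with $\gamma-\veps\le\widetilde\gamma\le\gamma$.
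\end{lemma}
\begin{proof}
Put $e=|E|+\veps$ and take $F_0$ from (L). By (U), (H2) and (H1), the set $\calP(F_0)$ contains a sequence $\ge(\gamma-e)_+$. Adding one-dimensional direct summands, we see that the same is true of $\calP(F)$ for each finite $F\supset F_0$. So the lower inequalities in (L) hold for $F$. Another application of (U), (H2) and (H1) yields $\gamma'\in\calP(F)$ with
$$
(\gamma-e)_+\le\gamma'\le\gamma.
$$
Let $X_1=\operatorname{diag}(\gamma_j')$. Let $X_2$ be diagonal with entries $\min(\gamma_j-\gamma_j',|E|)$ for $j\le k$ and $0$ for $j>k$. The $j$-th entry of $X_1+X_2$ lies in $[\gamma_j-\veps,\gamma_j]$, and $\la(X_2)\le\gamma$. Since $\|X_2\|\le|E|\le|T\setminus\bigcup\mathcal U|$, Lemma~\ref{l:ex}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:H}]
After a translation we have $m=0$. Number the gaps, starting with the two unbounded ones. Let $T$ be a compact interval whose interior contains the spectra of $A$ and $B$. The proof has four steps.

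\medskip\noindent
{\it 1. Sufficiency.} Assume (i) and (ii). Apply Lemma~\ref{l:abs} with $\veps=1/N$ to both families. Use for both the same $k$, the same finite set of indices $n$, and the same system $\mathcal U$. We let these index sets exhaust all indices as $N\to\infty$, and we include the first $N\ge2$ gaps in $\mathcal U$.

The two additional families $G_N^\pm$ lie in $[0,\max E]$, avoid the first $N$ gaps, and have the same left endpoints. Pair their members by left endpoint. Each pair $[\delta,\beta]\in G_N^+$, $[\delta,\alpha]\in G_N^-$ gives an additional triple $(\alpha,\delta,\beta)$. Together with the chosen triples $(\alpha_n,\delta_n,\beta_n)$, these satisfy the condition of Lemma~\ref{l:hex} for sequences which converge uniformly to $\gamma^\pm$.

We obtain matrices $A_N$ and $B_N$ whose non-zero eigenvalues are the non-zero first and third coordinates of the triples, with $\la^\pm(B_N-A_N)\to\gamma^\pm$ uniformly. They approximate $A$ and $B$ off $E$. Lemma~\ref{l:ultra} shows that $(A,B,\gamma^+,\gamma^-)$ is attainable.

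\medskip\noindent
{\it 2. Construction of the enumerations.} Conversely, we may assume that $C=B-A$ is compact with $\la^\pm(C)=\gamma^\pm$. Let $A_N$ and $B_N=A_N+\Pi_NC\Pi_N$ be given by Lemma~\ref{l:sec}. For large $N$ their spectra lie in $T$. The sequences $\gamma^{N,\pm}=\la^\pm(\Pi_NC\Pi_N)$ satisfy $\gamma^{N,\pm}\le\gamma^\pm$ and converge uniformly to $\gamma^\pm$.

Lemma~\ref{l:hex} gives finitely many triples $(\alpha_i^+,\delta_i^+,\beta_i^+)$ and $-(\alpha_i^-,\delta_i^-,\beta_i^-)$. Their upward and downward legs form ordered families $F_N^\pm$ with $\gamma^{N,\pm}\in\calP(F_N^\pm)$. If $k$ members of $F_N^\pm$ contain a given interval of length $\eta>0$, Lemma~\ref{l:sub} gives
\begin{equation}\label{cover}
k\eta\le\gamma_1^\pm+\dots+\gamma_k^\pm.
\end{equation}
As $\gamma^\pm$ tends to zero, $k$ is bounded independently of $N$.

Let $\Omega$ be a gap, and let $Q\subset Q'\subset\Omega$ be compact intervals with $Q$ in the interior of $Q'$. Consider a triple whose convex hull meets $Q$. Either its first or third coordinate lies in $Q'$, or one of its legs contains a component of $Q'\setminus Q$. By the approximation property and \eqref{cover}, the number of such triples is bounded in $N$.

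Apply $\pi_{\overline\Omega\cap T}$ to all coordinates, and keep the triples whose convex hull meets $\Omega$. They form locally uniformly bounded counting measures on the locally compact space of those triples in $(\overline\Omega\cap T)^3$ whose convex hull meets $\Omega$. Pass to a subsequence along which these measures converge vaguely for every gap. The limits are again counting measures. Let $(\alpha_n,\delta_n,\beta_n)$ list all their atoms with multiplicity.

Property (i) survives the limit. For $f\in C_c(\Omega)$ we have $\sum_nf(\alpha_n)=\lim\tr f(A_N)=\tr f(A)$, and likewise for $B$. Hence $(\alpha_n)$ and $(\beta_n)$ are extended enumerations. It remains to prove (ii). We treat the sign $+$; the other sign is identical.

\medskip\noindent
{\it 3. The upper inequalities.} Let $F$ be a finite subfamily of $(\Delta_n^+)$. Let $\mathcal U$ consist of the sets $\overline\Omega\cap T$ for the finitely many gaps from which its members come. Then $F$ is a limit of subfamilies of the ordered families $F_N^+|\mathcal U$. By Lemma~\ref{l:ex}(i), the set $\calP(F_N^+|\mathcal U)$ contains a sequence $\le\gamma^{N,+}\le\gamma^+$. So these subfamilies satisfy the upper inequalities by Lemma~\ref{l:sub}, and hence $F$ does.

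\medskip\noindent
{\it 4. The lower inequalities.} Let $e>|E|$. Choose a finite system $\mathcal U$ of compact subintervals of $T$, contained in distinct gaps, with
$$
e':=\Big|T\setminus\bigcup\mathcal U\Big|<e.
$$
We can arrange that none of their endpoints is one of the countably many numbers $\alpha_n,\delta_n,\beta_n$. Let $F$ be the finite family of those $\Delta_n^+$ which meet $\bigcup\mathcal U$.

From $F_N^+|\mathcal U$ delete the points $\pi_U(\Delta)$ with $\Delta\cap U=\varnothing$. This does not change $\calP$. For large $N$ the remaining family $F_N'$ has $\#F$ members, and they converge to the intersections of the members of $F$ with $\bigcup\mathcal U$.

By Lemma~\ref{l:ex}(i), the set $\calP(F_N')$ contains a sequence $\ge\gamma^{N,+}-e'$. For large $N$ this sequence is $\ge(\gamma^+-e)_+$. Hence $\gamma^+_{\#F+1}\le e$, and the lower inequalities in (L) hold for $F_N'$. They persist in the limit, and they persist when intervals are enlarged. So they hold for $F$.
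\end{proof}

\section{Proof of Theorem \ref{t:K}}
For bounded operators $R_1,R_2$, the products $R_1R_2$ and $R_2R_1$ have the same spectrum, essential spectrum and discrete multiplicities away from zero. This turns sums of non-negative operators into block matrices.

Let $B=A+C$, where $H=\calJ A\ge0$ and $V=\calJ C\ge0$, and let $V$ be compact. Write $B=\calJ R^*R$ with the column $R=(H^{1/2},V^{1/2})^{\top}$. Then, away from zero, $B$ has the spectral data of
\begin{equation}\label{M}
M=R\calJ R^*=\begin{pmatrix}\widehat A&Y\\Y^*&\widehat C\end{pmatrix},\qquad Y=H^{1/2}\calJ V^{1/2}.
\end{equation}
The difference $M-\widehat A\oplus0$ is compact.

Conversely, let $M$ be bounded and selfadjoint, and let $\Pi$ be an orthogonal projection such that $(1-\Pi)|M|(1-\Pi)$ is compact. Put $\calJ=\operatorname{sgn}M$, with $\calJ=1$ on $\ker M$, and
\begin{equation}\label{back}
A'=\calJ|M|^{1/2}\Pi|M|^{1/2},\qquad C'=\calJ|M|^{1/2}(1-\Pi)|M|^{1/2}.
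\end{equation}
These operators are non-negative in the Krein space defined by $\calJ$. Moreover, $C'$ is compact and $A'+C'=M$. Away from zero, $A'$ and $C'$ have the spectral data of the two diagonal blocks of $M$.

We first solve the matrix problem. The reduction of diagonal blocks to sums in the next proof is known, cf.\ \cite{LP}, and the lemma itself is closely related to the description of the pseudo-Hermitian Horn cone in \cite{P}.

\begin{lemma}\label{l:block}
Let $F^\pm$ be finite families of intervals in $[0,\infty)$, and let $\Gamma$ be a selfadjoint finite rank operator in $\ell^2$. The following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] There is a Hermitian $2\times2$ block matrix such that, up to zeros, its eigenvalues are $b(F^+),-b(F^-)$, those of its first diagonal block are $a(F^+),-a(F^-)$, and those of its second diagonal block are the eigenvalues of $\Gamma$.
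\item[{\rm(ii)}] $\Gamma=X-Z$ with $X,Z\ge0$ of finite rank, $\la(X)\in\calP(F^+)$ and $\la(Z)\in\calP(F^-)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u\in\R^n$, $g\in\R^k$ and $v\in\R^{n+k}$ have entries $\ge-c$. We use the following observation.
\begin{enumerate}
\item[$(*)$] A block matrix with eigenvalues $v$ and diagonal blocks with eigenvalues $u$ and $g$ exists if and only if there are two Hermitian matrices with eigenvalues $(u,-c,\dots,-c)$ and $v$, the second minus the first having the eigenvalues $(g+c,0,\dots,0)$.
\end{enumerate}
To see this, write the block matrix plus $c$ as $R^*R$, where $R=(R_1,R_2)$ is square, and use $RR^*=R_1R_1^*+R_2R_2^*$. For the converse, factor the two non-negative summands, whose ranks are at most $n$ and $k$.

We may add copies of $\{0\}$ to $F^\pm$, and zero rows and columns to the block matrix. So we may assume that the first block has size $\#F^++\#F^-$ and that the size $k$ of the second is as large as we wish. Let $g\in\R^k$ list the non-zero eigenvalues of $\Gamma$, together with zeros, and let $c$ be large.

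Let $F'$ be a family in $[-c,0]$ whose left endpoints are $-a(F^-)$ and $k$ copies of $-c$, and whose right endpoints are $-b(F^-)$ and $k$ zeros. By $(*)$ and Lemma~\ref{l:split}, statement (i) means that
$$
g+c\in\calP(F^+\cup F')=\calP(F^+)\boxplus\calP(F').
$$
Since $g+c$ has exactly $k$ non-zero entries, this says that $g$ is the eigenvalue list of $X+X'-c$ for some $k\times k$ matrices $X,X'\ge0$ with $\la(X)\in\calP(F^+)$ and $\la(X')\in\calP(F')$.

Put $Z=c-X'$. By $(*)$ and a change of sign, $\la(X')\in\calP(F')$ holds if and only if there is a block matrix with eigenvalues $(b(F^-),0,\dots,0)$ whose diagonal blocks have the eigenvalues $a(F^-)$ and those of $Z$. Such a matrix is non-negative. By $(*)$ with $0$ in place of $c$, it exists if and only if $Z\ge0$ and $\la(Z)\in\calP(F^-)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:K}]
Put $E_\pm=\sess(A_\pm)$ and $E=E_+\cup(-E_-)$. Note that $\min E_\pm=0$. Let $T=[0,L]$ with $L$ large. Call a sequence of finite families $F_N$ in $T$ {\it tight} if
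$$
\sup_N|\{\xi_{F_N}\ge j\}|\to0\qquad(j\to\infty).
$$
By Lemma~\ref{l:ex}(iii), if $(F_N)$ is tight and $\la(X_N)\in\calP(F_N)$, then $(X_N)$ is uniformly compact.

\medskip\noindent
{\it 1. {\rm(a)} implies {\rm(b)}.} We may assume $B=A+C$. Apply Lemma~\ref{l:sec} to $\widehat A\oplus0$ and the operator $M$ in \eqref{M}. We obtain block matrices $M_N$ which approximate $M$ off $E$. Their first blocks $\widehat A_N$ approximate $\widehat A$, and their second blocks $\Gamma_N$, extended by zero, converge in norm to $\widehat C$.

Pair the $i$-th positive eigenvalue of $\pm\widehat A_N$ with the $i$-th positive eigenvalue of $\pm M_N$, filling up with zeros. By interlacing this gives families $F_N^\pm$ in $T$. By Lemma~\ref{l:sec}, the functions $\xi_{F_N^\pm}$ are bounded uniformly in $N$ on each compact subset of $T\setminus E_\pm$. Lemma~\ref{l:block} yields
$$
\Gamma_N=X_N-Z_N,\qquad\la(X_N)\in\calP(F_N^+),\quad\la(Z_N)\in\calP(F_N^-).
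$$
The sequences $(X_N)$ and $(Z_N)$ need not be uniformly compact, so we modify them.

Choose finite systems $\mathcal U_N^\pm$ of disjoint compact intervals in $T\setminus E_\pm$. We require that each compact subset of $T\setminus E_\pm$ lies, for large $N$, in the interior of $\bigcup\mathcal U_N^\pm$ relative to $T$. Put $e_N^\pm=|T\setminus\bigcup\mathcal U_N^\pm|$. By Lemma~\ref{l:ex}(i) we have $X_N=X_N'+X_N''$ and $Z_N=Z_N'+Z_N''$, where
$$
\la(X_N')\in\calP(F_N^+|\mathcal U_N^+),\quad\la(Z_N')\in\calP(F_N^-|\mathcal U_N^-),\quad
0\le X_N''\le e_N^+,\quad 0\le Z_N''\le e_N^-.
$$
The families $F_N^\pm|\mathcal U_N^\pm$ are tight. Indeed, they lie in $T\setminus E_\pm$, and this set is exhausted, up to arbitrarily small measure, by compact sets on which the counting functions are uniformly bounded. Hence $(X_N')$ and $(Z_N')$ are uniformly compact, and so is
$$
W_N:=X_N''-Z_N''=\Gamma_N-X_N'+Z_N'.
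$$
The positive and negative parts of $W_N$ satisfy $\|(W_N)_\pm\|\le e_N^\pm$. Put
$$
\widetilde X_N=X_N'+(W_N)_+,\qquad\widetilde Z_N=Z_N'+(W_N)_-.
$$
These sequences are uniformly compact, and $\widetilde X_N-\widetilde Z_N=\Gamma_N$.

By Lemma~\ref{l:ex}(ii), the sequence $\la(\widetilde X_N)$ belongs to $\calP((F_N^+|\mathcal U_N^+)\cup G_N)$, where $G_N$ lies in the closure of $T\setminus\bigcup\mathcal U_N^+$. In any fixed compact subset of $\R\setminus E_+$, this family has the same endpoints as $F_N^+$ once $N$ is large. So the corresponding matrices approximate $A_+$ and $B_+$ off $E_+$. By Lemma~\ref{l:ultra}, the triple $(A_+,B_+,\la(\widetilde X_\omega))$ is attainable. In the same way $(A_-,B_-,\la(\widetilde Z_\omega))$ is attainable. Finally, $\widetilde X_\omega-\widetilde Z_\omega=\Gamma_\omega$ has the non-zero eigenvalues of $C$. Restricting to the closed span of the ranges of $\widetilde X_\omega$ and $\widetilde Z_\omega$, and adding a zero summand, we obtain (b).

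\medskip\noindent
{\it 2. {\rm(b)} implies {\rm(a)}.} By Theorem~\ref{t:H}, the triple $(A_+,B_+,\la(X))$ has an admissible family $\mathcal F=([\alpha_n,\beta_n])$. It lies in $T$, because $A_+,B_+\ge0$.

Only finitely many members of $\mathcal F$ contain a given point $x\notin E_+$. Indeed, such a member either has an endpoint in a fixed small neighbourhood of $x$, or contains that neighbourhood, and (U) bounds the number of the latter as in \eqref{cover}. Only countably many points of $E_+$ lie in a member of $\mathcal F$. Hence $|\{\xi_{\mathcal F}\ge j\}|\to0$.

Apply Lemma~\ref{l:abs} as in step 1 of the proof of Theorem~\ref{t:H}. We obtain finite families $F_N^+$ in $T$ whose endpoint lists approximate $A_+$ and $B_+$ off $E_+$, and sequences $x^N\in\calP(F_N^+)$ with $x^N\le\la(X)$ and $x^N\to\la(X)$ uniformly. These families are tight, since
$$
|\{\xi_{F_N^+}\ge j\}|\le|\{\xi_{\mathcal F}\ge j\}|+\la_j(X).
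$$
Let $X_N$ have the eigenvectors of $X$ and the eigenvalues $x^N$. Then $X_N\to X$ in norm. Construct $F_N^-$ and $Z_N\to Z$ in the same way.

Lemma~\ref{l:block} with $\Gamma=X_N-Z_N$ gives block matrices $M_N$. Let $\Pi_N$ now denote the projection onto the first block, and put $\Pi_N^\perp=1-\Pi_N$. We claim that $(\Pi_N^\perp|M_N|\Pi_N^\perp)$ is uniformly compact.

Apply $(*)$ with $c=0$ to the positive part $(M_N)_+$. It shows that $\la(\Pi_N^\perp(M_N)_+\Pi_N^\perp)\in\calP(F_N^*)$, where the left and right endpoints of $F_N^*$ are the eigenvalues of $\Pi_N(M_N)_+\Pi_N$ and $(M_N)_+$, respectively. We have $\Pi_N(M_N)_+\Pi_N\ge\Pi_NM_N\Pi_N$. So, up to zeros, $F_N^*$ has the same right endpoints as $F_N^+$, and left endpoints which are at least as large. Thus $\xi_{F_N^*}\le\xi_{F_N^+}$ almost everywhere, and $(F_N^*)$ is tight. The same argument applies to $(M_N)_-$, and the claim follows.

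Pass to the ultraproduct. The operator $\Pi_\omega^\perp|M_\omega|\Pi_\omega^\perp$ is compact. The second diagonal block of $M_\omega$ has the non-zero eigenvalues of $X-Z$. As in Lemma~\ref{l:ultra}, outside $E$ the first block has the spectral data of $A$, and $M_\omega$ has those of $B$.

Restrict to a separable subspace which reduces $M_\omega$ and $\Pi_\omega$, and which contains all these eigenspaces and the range of $\Pi_\omega^\perp|M_\omega|\Pi_\omega^\perp$. Add to the first block a direct summand $D$ with $\sigma(D)=\sess(D)=E$. Now \eqref{back} gives the operators required in (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c}]
It suffices to treat the sign $+$, since we may replace $\calJ,A,C$ by $-\calJ,-A,-C$. Take the block matrices $M_N$ from step 1 of the previous proof. Their entries $Y_N$ and $\Gamma_N$ are compressions of $Y$ and $\widehat C$. Hence
$$
\la_j(Y_NY_N^*)\le\|A\|s_j(C),\qquad\la_j((\Gamma_N)_+)\le s_j(C).
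$$
Put $S_N=\max(\widehat A_N,\rho)\oplus\rho$ and $K_N=\rho^{-1}Y_NY_N^*\oplus(\Gamma_N)_+$, so that $\la(K_N)\le\gamma$. The inequality $2\operatorname{Re}(Y_Nv,u)\le\rho^{-1}\|Y_N^*u\|^2+\rho\|v\|^2$ gives $M_N\le S_N+K_N$. Moreover, $S_N+K_N\ge\rho$.

Let $a$ and $b$ be the eigenvalue lists of $S_N$ and $\max(M_N,\rho)$. Then $b$ is at most the eigenvalue list of $S_N+K_N$, so the upper inequalities hold for $a,\gamma,b$. By interlacing we have $a\le b$, so the lower inequalities hold for $a,0,b$. By (H2) and (H1), there are Hermitian matrices with eigenvalue lists $a$ and $b$ whose difference is non-negative with eigenvalues $\le\gamma$. As $N\to\infty$, they approximate $\max(A_+,\rho)$ and $\max(B_+,\rho)$ off the common essential spectrum of these two operators. Lemma~\ref{l:ultra} completes the proof.
\end{proof}

\end{document}
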